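# The exponential ranks carried by a nonarchimedean real closed field

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The convex valuations of an ordered field are determined by its order. F.-V. and S. Kuhlmann [KK] studied those which are compatible with an exponential. They showed that the resulting invariant, the principal exponential rank, can be prescribed arbitrarily, and observed that it may change with the exponential. In this paper, we determine exactly which families of such ranks can occur on a single field, and we realize each of these families over arbitrarily prescribed models. We begin with the notions involved.

Let $K$ be an ordered field with natural valuation $v$, value group $vK$ and valuation ring $R_v$. We write $P_K:=K^{>0}\setminus R_v$ for the set of positive infinite elements. An **exponential** is an isomorphism $f:(K,+,<)\to(K^{>0},\cdot,<)$. We always assume that it maps $R_v$ onto the positive units of $R_v$, so that it permutes $P_K$. We call $f$ **strong** if

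**(GA)** $\qquad f(a)>a^n\qquad$ for all $a\in P_K$ and $n\in\mathbb N$.

For a strong $f$ and $a,a'\in P_K$, write $a\sim_f a'$ if $f^n(a)\ge a'$ and $f^n(a')\ge a$ for some $n$. The equivalence classes are convex, so they form a chain (that is, a totally ordered set)
$$\rho(K,f):=P_K/\!\sim_f .$$
This is the **principal exponential rank**; see [KK], Sections 3 and 4. Its nonempty initial segments correspond to the convex valuation rings $\ne R_v$ which are closed under $f$. These rings form the **exponential rank**.

Let $T_{\rm an}(\exp)$ be the theory of the reals with restricted analytic functions and exponentiation. On power series fields $\mathbb R((G))$ and their subfields, the restricted analytic functions are always interpreted by Taylor expansion. Take a model $(K,f)$ of $T_{\rm an}(\exp)$ and a chain $\tau\supseteq\rho(K,f)$. Let $L$ be a truncation closed subfield of a power series field. We say that $(L,e)$ **realizes $\tau$ over $(K,f)$** if it is a model of $T_{\rm an}(\exp)$ and there are

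1) an elementary embedding $E:(K,f)\to(L,e)$ with truncation closed image,
2) an isomorphism $\rho(L,e)\simeq\tau$ under which $E$ induces the inclusion $\rho(K,f)\subseteq\tau$.

The main existence result of [KK], Theorem 3, says that every $\tau$ is realized over $(K,f)$ on a countable union of power series fields. That field depends on $K$, $f$ and $\tau$.

Later work went in two directions. Truncation closed embeddings, which for exponential fields go back to Ressayre [RE], were refined by Fornasiero [FO], Ehrlich and Kaplan [EK], and Freni [FR]. On the other hand, a field with infinitely many exponentials of distinct ranks is announced in [KK] and constructed in [K]. The strongest result of this kind known to us is due to S. Kuhlmann and Shelah [KS]. For regular uncountable $\kappa=\kappa^{<\kappa}$, they obtain $2^\kappa$ distinct ranks on a field of cardinality $\kappa$. The ranks they exhibit are, up to reversal, well ordered sums of copies of $1$ and $\mathbb Z$, and no given model is embedded.

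Our answer to the general question uses the following condition. A chain **has countable ends** if it is nonempty and has a finite or countable subset which is both coinitial and cofinal. A **collapse** is a monotone surjection of chains all of whose fibres have countable ends. (Throughout, "monotone" means "preserving $\le$".) Two chains are **linked** if some chain collapses onto both.

**Theorem 1** *Let $I$ be a nonempty set. For each $i\in I$, take a model $(K_i,f_i)$ of $T_{\rm an}(\exp)$ and a nonempty chain $\tau_i\supseteq\rho(K_i,f_i)$. The following are equivalent:*

*a) some ordered field carries, for every $i$, a strong exponential of principal exponential rank $\tau_i$,*

*b) the chains $\tau_i$ are pairwise linked,*

*c) there is a countable ascending union $L$ of power series fields, with exponentials $e_i$ $(i\in I)$, such that $(L,e_i)$ realizes $\tau_i$ over $(K_i,f_i)$ for every $i$.*

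Theorem 3 of [KK] is the case where $I$ is a singleton. We will see in Section 2 that being linked is an equivalence relation which depends only on the two ends of a chain. It is strictly finer than having the same coinitiality and cofinality (where $1$ is counted as $\aleph_0$). All chains with countable ends are linked, and for them we obtain a universal field:

**Corollary 2** *For every cardinal $\lambda\ge 2^{\aleph_0}$ there is a countable ascending union $L$ of power series fields, with $|L|\le2^\lambda$, which has the following property. If $(K,f)$ is a model of $T_{\rm an}(\exp)$, the chain $\tau\supseteq\rho(K,f)$ has countable ends, and $|K|,|\tau|\le\lambda$, then $(L,e)$ realizes $\tau$ over $(K,f)$ for some exponential $e$.*

Even if all $(K_i,f_i)$ coincide, the embeddings in Theorem 1 depend on $i$. We can also say when this can be avoided. A **cut** of a chain $\rho$ is a partition into an initial and a final segment, either of which may be empty. For $\tau\supseteq\rho$, let $\tau(c)$ be the set of elements of $\tau\setminus\rho$ which lie in the cut $c$.

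**Theorem 3** *In Theorem 1, suppose that all $(K_i,f_i)$ are equal to $(K,f)$. Then c) holds with one embedding $E:K\to L$ serving for all $i$ if and only if, for every cut $c$ of $\rho(K,f)$, the chains $\tau_i(c)$ are all empty, or all nonempty and pairwise linked.*

Finally, we show that a prescribed rank can also be realized on a field which admits no other.

**Theorem 4** *Take a model $(K,f)$ of $T_{\rm an}(\exp)$ and a nonempty chain $\tau\supseteq\rho(K,f)$. There is a model $(M,e)$ which realizes $\tau$ over $(K,f)$, such that every exponential $e'$ on the ordered field $M$ is strong and satisfies ${\sim_{e'}}={\sim_e}$. In particular, all exponentials on $M$ have the same exponential rank.*

Here $e'$ need not respect Taylor expansions or infinite sums. The field $M$ is a truncation closed subfield of a countable union of power series fields. We do not know whether it can be chosen to be such a union.

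Section 2 contains the order theory. Section 3 adapts the limit construction of [KK], in the formulation by chains used in [KS]. The idea of twisting a logarithm by an automorphism also comes from [K] and [KS]. The new step, in Section 4, lets a free group act on interlaced copies of the given models, so that each twist restores one of them. In Section 5 we prove Theorem 4 by restricting supports.

## 2 Linked chains

We write $X^*$ for the reverse of a chain $X$. The product $X\times Y$ is ordered lexicographically, so it is the sum of copies of $Y$ indexed by $X$. We will use Lindenbaum's theorem:

**(L)** $\quad$ If $X$ is isomorphic to an initial segment of $Y$, and $Y$ to a final segment of $X$, then $X\simeq Y$.

For this theorem and its use in the study of equations $X\times U\simeq U$, see Ervin [E]. The countable solutions of such equations are classified in [EG].

**Lemma 5** *Let $(X_i)_{i\in I}$ be a family of chains with countable ends. There is a nonempty chain $U$ such that $\mathbb Z\times U\simeq U$ and $X_i\times U\simeq U$ for all $i$.*

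Proof: Order $I$ in any way, and set
$$Y_0:=1+\mathbb Z+\sum_{i\in I}X_i+1,\qquad Y:=\mathbb Z\times Y_0,\qquad U:=Y^{\mathbb N}, \tag{1}$$
with the lexicographic order on $U$. Call a chain $X$ *absorbed* if $X\times U\simeq U$. Clearly $Y$ is absorbed. Summing over fibres, we see:
$$\text{if } R\to X \text{ is a monotone surjection with absorbed fibres, then } R\times U\simeq X\times U. \tag{2}$$

Let $D=[y,y']$ be a closed interval of $Y$. Write $U\simeq Y\times U=U_1+(D\times U)+U_2$. The chain $(D\times U)+U_2$ begins with a copy of $U$ and is isomorphic to a final segment of $U$. By (L), it is isomorphic to $U$. Thus $D\times U$ is isomorphic to an initial segment of $U$. As it ends with a copy of $U$, (L) shows that $D$ is absorbed.

Applying (2) to $Y\to\mathbb Z$, we find that $\mathbb Z$ is absorbed. The chain $\omega\times U$ is a final segment of $\mathbb Z\times U\simeq U$ and begins with a copy of $U$. So $\omega$ is absorbed by (L), and symmetrically, so is $\omega^*$. Nonempty finite chains occur as closed intervals of $Y$. Hence every nonempty convex subset of $\mathbb Z$ is absorbed.

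Now choose a weakly increasing sequence $(s_n)_{n\in\mathbb Z}$ which is coinitial and cofinal in $X_i$, and form the sum $R:=\sum_{n\in\mathbb Z}[s_n,s_{n+1}]$. The fibres of the natural map $R\to\mathbb Z$ are copies of closed intervals of $Y$. The fibre of the natural map $R\to X_i$ over $x$ is a copy of $\{n\mid s_n\le x\le s_{n+1}\}$, a nonempty convex subset of $\mathbb Z$. By (2), $X_i\times U\simeq R\times U\simeq\mathbb Z\times U\simeq U$. □

A **shift** of a chain $\Omega$ is an automorphism $\sigma$ with $\sigma x>x$ for all $x$. The convex hulls of its orbits will be called its **classes**. They form a chain $\Omega/\sigma$, and $\Omega\to\Omega/\sigma$ is a collapse.

**Lemma 6** *Suppose that the nonempty chains $\tau_i$ $(i\in I)$ are all linked to one chain $\tau$. Then there is a chain $\Omega$ with shifts $\sigma_i$ such that $\Omega/\sigma_i\simeq\tau_i^*$ for all $i$.*

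Proof: Choose chains $R_i$ with collapses onto $\tau^*$ and $\tau_i^*$. Apply Lemma 5 to the family of all fibres of these maps. By (2),
$$\Omega:=\tau^*\times U\ \simeq\ R_i\times U\ \simeq\ \tau_i^*\times U\ \simeq\ \tau_i^*\times\mathbb Z\times U .$$
Let $\sigma_i$ correspond to the map $(c,k,u)\mapsto(c,k+1,u)$ on the last chain. □

**Proposition 7** *Being linked is an equivalence relation on nonempty chains. Moreover:*

*a) Linked chains have the same value of $\max\{\operatorname{cf}\tau,\aleph_0\}$, and likewise for coinitialities. The chains with countable ends form one equivalence class.*

*b) If two chains have isomorphic nonempty initial segments and isomorphic nonempty final segments, then they are linked.*

*c) Nonzero ordinals are linked if and only if they have the same value of $\max\{\operatorname{cf}\tau,\aleph_0\}$.*

*d) The chains $\omega_1$ and $1+(\omega_1\times\omega_1^*)$ are not linked, although both have a least element and cofinality $\omega_1$.*

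Proof: Transitivity follows from Lemma 6, since $\Omega^*$ collapses onto every $\tau_i$.

a): Let $R\to\tau$ be a collapse. If $\tau$ has a greatest element, then $\operatorname{cf}R\le\aleph_0$. Otherwise, $\operatorname{cf}R=\operatorname{cf}\tau$. The same argument applies to coinitialities. A chain with countable ends collapses onto a point.

b): Collapsing a suitable closed interval of each chain to a point produces isomorphic chains.

c): By a), it suffices to link an ordinal $\tau$ of uncountable cofinality $\kappa$ to $\kappa$. Take a continuous, strictly increasing cofinal sequence $(s_\xi)_{\xi<\kappa}$ with $s_0=0$. Then $\sum_{\xi<\kappa}[s_\xi,s_{\xi+1}]$ collapses onto both $\tau$ and $\kappa$.

d): Suppose that $R$ collapses onto both chains. For $\alpha<\omega_1$, let $R_\alpha$ and $R'_\alpha$ be the preimages of $\alpha$ and of $1+(\alpha\times\omega_1^*)$, respectively. These are two continuous ascending sequences of proper initial segments with union $R$. Each member of one is contained in a member of the other. Alternating $\omega$ times, we find $\delta<\omega_1$ with $R_\delta=R'_\delta$. Now $R\setminus R_\delta$ begins with a fibre of the first collapse, so it has a countable coinitial subset. But its image under the second collapse begins with $\omega_1^*$, a contradiction. □

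## 3 Seeds and their logarithms

For a chain $X$, let $H(X)$ be the Hahn product of copies of $\mathbb R$ over $X$. Its elements are the sums $g=\sum g_x1_x$ with well ordered support, and its natural valuation is $v_Gg:=\min\operatorname{supp}g$. On $H(X)^{<0}$ the map $v_G$ is monotone, so
$$v_Gg<v_Gg'\ \Longrightarrow\ g<g'\qquad\text{for all } g,g'\in H(X)^{<0}. \tag{3}$$
An embedding $\varphi:X\to Y$ of chains induces an embedding $\hat\varphi:H(X)\to H(Y)$, which is onto if $\varphi$ is. For $X\subseteq Y$ we regard $H(X)$ as a subgroup of $H(Y)$.

The additive group of $\mathbb R((G))$ is $H(G)$; here we write $t^g$ for $1_g$. For a subfield $L$, we let $\mathbf A(L):=L\cap H(G^{<0})$ be its group of purely infinite series. Following [BKMM], we call $L$ **analytic** if it contains $\mathbb R$ and all $t^g$, is truncation closed, and is closed under substitution of infinitesimals into real formal power series in finitely many variables.

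We need two known results. The first is a consequence of the axiomatization of $T_{\rm an}(\exp)$ in [DMM]; see [KK], Lemma 4, and [BKMM], Section 2.

**(A)** *The theory $T_{\rm an}(\exp)$ is model complete. Let $G$ be divisible, $L$ an analytic subfield of $\mathbb R((G))$, and $h:G\to\mathbf A(L)$ an isomorphism of ordered groups with $vh(g)>g$ for all $g<0$. Then*
$$\ell\big(t^g\,r\,(1+\varepsilon)\big):=-h(g)+\log r+\sum_{k\ge1}(-1)^{k-1}\frac{\varepsilon^k}{k}\qquad(r\in\mathbb R^{>0},\ v\varepsilon>0) \tag{4}$$
*is the inverse of an exponential which makes $L$ a model of $T_{\rm an}(\exp)$.*

The second is the embedding theorem of [FO] and [EK]; see also [FR], Theorem C.

**(B)** *Every model $(K,f)$ of $T_{\rm an}(\exp)$ can be identified with a truncation closed subfield of $\mathbb R((vK))$ containing $\mathbb R$ and all $t^g$, in such a way that the restricted analytic functions are given by Taylor expansion and $f^{-1}(t^g)\in\mathbf A(K)$ for all $g\in vK$.*

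• **The field over a seed.**

A **seed** is a chain $\Delta$ with an embedding of chains $\eta:\Delta\to H(\Delta)^{<0}$. We associate to it the monotone map $\zeta:=v_G\circ\eta:\Delta\to\Delta$. Let $\sigma$ be an automorphism of a chain $\Omega$. A **gauge** of the seed in $(\Omega,\sigma)$ is a monotone map $p:\Delta\to\Omega$ such that
$$p\circ\zeta=\sigma\circ p. \tag{5}$$

A **tower** over $(\Delta,\eta)$ consists of chains $\Delta=\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ and an extension of $\eta$ to $\Gamma:=\bigcup_n\Gamma_n$ which maps each $\Gamma_{n+1}$ isomorphically onto $H(\Gamma_n)^{<0}$. Towers exist: once $\eta$ embeds $\Gamma_n$ in $H(\Gamma_n)^{<0}$, adjoin to $\Gamma_n$ a preimage of every element outside of the image. Given a tower, we set
$$G_n:=H(\Gamma_n),\qquad G:=\bigcup_nG_n,\qquad L_n:=\mathbb R((G_n)),\qquad L:=\bigcup_nL_n .$$
Then $L$ is an analytic subfield of $\mathbb R((G))$, and it depends only on the chains $\Gamma_n$. The map
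$$h\Big(\sum g_\gamma1_\gamma\Big):=\sum g_\gamma t^{\eta\gamma} \tag{6}$$
sends $G_{n+1}$ isomorphically onto $\mathbf A(L_n)$. Hence it is an isomorphism of ordered groups from $G$ onto $\mathbf A(L)$.

The extended map $\zeta=v_G\circ\eta$ sends $\Gamma_{n+1}$ into $\Gamma_n$. So a gauge $p$ extends from $\Gamma_n$ to $\Gamma_{n+1}$ by $p:=\sigma^{-1}p\,\zeta$. This yields a monotone map $p:\Gamma\to\Omega$ which still satisfies (5). We define
$$\pi:P_L\to\Omega,\qquad\pi(a):=p(v_Gva).$$
This map reverses $\le$.

**Lemma 8** *Assume that $\sigma$ is a shift and that $p(\Delta)$ meets each of its classes. Then (4) and (6) define the inverse $\ell$ of an exponential $e$, and $(L,e)$ is a model of $T_{\rm an}(\exp)$. Further,*
$$\pi(\ell a)=\sigma\pi(a)\qquad\text{for all }a\in P_L, \tag{7}$$
*and $\pi$ induces an isomorphism $\rho(L,e)\simeq(\Omega/\sigma)^*$.*

Proof: Since $p\zeta\gamma=\sigma p\gamma>p\gamma$, we have $\zeta\gamma>\gamma$ for all $\gamma\in\Gamma$. For $g\in G^{<0}$, the element $vh(g)=\eta(v_Gg)$ has $v_G$-value $\zeta v_Gg>v_Gg$. By (3), $vh(g)>g$, so (A) applies.

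For $a\in P_L$ we have $v\ell a=vh(va)$. Thus $v_Gv\ell a=\zeta v_Gva$, which gives (7). If $\ell^na\le a'$ and $\ell^na'\le a$, then $\sigma^n\pi(a)\ge\pi(a')$ and $\sigma^n\pi(a')\ge\pi(a)$, so $\pi(a)$ and $\pi(a')$ lie in one class. Conversely, if they lie in one class, then the latter two inequalities hold strictly for large $n$, and this implies the former two. Finally, every class is attained, since $\pi(t^{-1_\delta})=p\delta$ for $\delta\in\Delta$. □

An **automorphism of the seed** is an automorphism $\varphi$ of the chain $\Delta$ with $\eta\varphi=\hat\varphi\eta$. In this case, $(\Delta,\eta\varphi)$ is again a seed. The next lemma is an adaptation of [KS], Proposition 5.

**Lemma 9** *Let $\varphi$ be an automorphism of $(\Delta,\eta)$. The chains $\Gamma_n$ of a tower over $(\Delta,\eta)$ are also the chains of a tower over $(\Delta,\eta\varphi)$. So both seeds give rise to the same field $L$.*

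Proof: Suppose that $\varphi$ has been extended to an automorphism of $\Gamma_n$ satisfying $\eta\varphi=\hat\varphi\eta$. Then $\eta^{-1}\hat\varphi\eta$ is an automorphism of $\Gamma_{n+1}$ which extends $\varphi$ and satisfies the same equation. By induction, $\varphi$ extends to an automorphism of $\Gamma$ which maps every $\Gamma_n$ onto itself. Then $\eta\varphi$ maps $\Gamma_{n+1}$ isomorphically onto $H(\Gamma_n)^{<0}$. □

• **The seed of a model.**

Let $(K,f)$ be a model of $T_{\rm an}(\exp)$, represented as in (B). Set $\Delta_K:=(vK)^{<0}$. Then
$$j:vK\to H(\Delta_K),\qquad j(g):=-f^{-1}(t^g),$$
is an embedding of ordered groups. Its restriction $\eta_K$ to $\Delta_K$ makes $\Delta_K$ a seed. The associated map $\zeta$ satisfies $\zeta(va)=vf^{-1}(a)$ for $a\in P_K$, so it is the contraction $\chi$ of [KK]. By (GA), $\zeta g>g$ for all $g\in\Delta_K$. It follows that $a\sim_fa'$ if and only if $\zeta^mva\ge va'$ and $\zeta^mva'\ge va$ for some $m$ (cf. [KK], Lemma 9).

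For $g\in\Delta_K$, let $[g]\in\rho(K,f)$ be the class of $t^g$. The integer defined in the next lemma is a variant of Rosenlicht's level [RO].

**Lemma 10** *There is a map $k:\Delta_K\to\mathbb Z$ with $k(\zeta g)=k(g)+1$ such that $g\mapsto([g],k(g))$ is a monotone map from $\Delta_K$ to $\rho(K,f)^*\times\mathbb Z$.*

Proof: In each fibre of $g\mapsto[g]$, fix an element $g_0$. For $g$ in this fibre, set
$$k(g):=\max\{k\in\mathbb Z\mid\zeta^ng\ge\zeta^{n+k}g_0\text{ for all large }n\}.$$
To see that the maximum exists, take $m$ with $\zeta^mg\ge g_0$ and $\zeta^mg_0\ge g$. Then $-m$ belongs to the set. No $k>m$ does, because $\zeta^ng\le\zeta^{n+m}g_0<\zeta^{n+k}g_0$. By its definition, $k$ is monotone on each fibre and satisfies $k(\zeta g)=k(g)+1$. Finally, $g\mapsto[g]$ reverses $\le$. □

**Lemma 11** *In the situation of Lemma 8, assume that $\Delta_K$ is a subchain of $\Delta$ and that $\eta$ extends $\eta_K$. Then*
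$$E\Big(\sum a_gt^g\Big):=\sum a_gt^{j(g)}$$
*is an elementary embedding of $(K,f)$ in $(L,e)$ with truncation closed image. For $a\in P_K$, we have $\pi(Ea)=\sigma p(va)$.*

Proof: The map $E$ is induced by the embedding $j:vK\to G_0$ of ordered groups. So it is an embedding of ordered fields which respects truncations and Taylor expansions. In particular, it respects the logarithm on positive units. For $g\in vK$, write $j(g)=\sum_\delta r_\delta1_\delta$, that is, $f^{-1}(t^g)=-\sum_\delta r_\delta t^\delta$. Then
$$\ell(Et^g)=-h(j(g))=-\sum_\delta r_\delta t^{\eta\delta}=-\sum_\delta r_\delta t^{j(\delta)}=E(f^{-1}(t^g)). \tag{8}$$
Hence $\ell\circ E=E\circ f^{-1}$, and $E$ is elementary by model completeness. The last assertion follows from (5) and $v_GvEa=v_Gj(va)=\zeta(va)$. □

• **Interlacing seeds.**

**Lemma 12** *Let $\sigma$ be an automorphism of a chain $\Omega$, and $s$ an automorphism of a chain $N$. For each $\nu\in N$, take a chain $\Delta_\nu$, a monotone map $p_\nu:\Delta_\nu\to\Omega$ and an embedding $\eta_\nu:\Delta_\nu\to H(\Delta_{s\nu})^{<0}$, such that*
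$$p_{s\nu}\circ v_G\circ\eta_\nu=\sigma\circ p_\nu. \tag{9}$$
*Order the disjoint union $\Delta$ of the $\Delta_\nu$ by comparing the triples $(p_\nu\delta,\nu,\delta)$, $\delta\in\Delta_\nu$, lexicographically. Then each $\Delta_\nu$ is a subchain of $\Delta$, the union $\eta$ of the $\eta_\nu$ makes $\Delta$ a seed, and the union $p$ of the $p_\nu$ is a gauge in $(\Omega,\sigma)$.*

Proof: As $p_\nu$ is monotone, the new order extends that of $\Delta_\nu$. By construction, $p$ is monotone, and (5) follows from (9). It remains to show that $\delta<\delta'$ implies $\eta\delta<\eta\delta'$. This is clear if both lie in one $\Delta_\nu$. So let $\delta\in\Delta_\nu$ and $\delta'\in\Delta_{\nu'}$ with $\nu\ne\nu'$. Then $(p\delta,\nu)<(p\delta',\nu')$, and therefore $(\sigma p\delta,s\nu)<(\sigma p\delta',s\nu')$. By (9), this gives $v_G\eta\delta<v_G\eta\delta'$. Now apply (3). □

## 4 Many exponentials on one field

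Let $I$ be a chain, and $W$ the free group on generators $w_i$ $(i\in I)$. We recall the Magnus ordering of $W$. The assignment $w_i\mapsto1+X_i$ embeds $W$ in the unit group of the ring of integral power series in noncommuting variables $X_i$ (see [M]). Order the monomials first by degree and then lexicographically. Each element of $W$ involves only finitely many variables, so $W$ becomes a subchain of $H(\sum_nI^n)$. Multiplication by a series with constant term $1$ leaves the homogeneous part of lowest degree unchanged. Hence the order of $W$ is invariant under left and right multiplication.

**Proof of Theorem 1:** The implication c) ⇒ a) is trivial.

a) ⇒ b): Let $e$ be a strong exponential on a field $F$. For $a\in P_F$, the set $\{e^n(a)\mid n\in\mathbb Z\}$ is coinitial and cofinal in the class of $a$. So $P_F\to\rho(F,e)$ is a collapse, and $P_F$ does not depend on $e$.

b) ⇒ c): Take $\Omega$ and shifts $\sigma_i$ from Lemma 6, and identify $\Omega/\sigma_i$ with $\tau_i^*$. Let $(\Delta_i,\eta_i)$ be the seed of $(K_i,f_i)$, with associated map $\zeta_i$. Choose a point $x_{i,c}$ in every class $c$ of $\sigma_i$. By Lemma 10,
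$$q_i(g):=\sigma_i^{k(g)}x_{i,[g]}$$
is a gauge of $(\Delta_i,\eta_i)$ in $(\Omega,\sigma_i)$, and $q_i(g)$ lies in the class $[g]$.

Order $I$ arbitrarily, and let $W$ act on $\Omega$ with $w_i$ acting as $\sigma_i$. Set
$$N:=\{0\}+(I\times W),\qquad s(0):=0,\qquad s(i,w):=(i,ww_i^{-1}).$$
Since the order of $W$ is right invariant, $s$ is an automorphism of $N$. We apply Lemma 12, with the identity of $\Omega$ in the place of $\sigma$, to the following data.

1) $\Delta_0:=\Omega$, with $p_0(x):=x$ and $\eta_0(x):=-1_x$.
2) $\Delta_{(i,w)}$ is a copy $\{(i,w,\delta)\mid\delta\in\Delta_i\}$ of $\Delta_i$. We set $p_{(i,w)}(i,w,\delta):=w\,q_i(\delta)$. Further, $\eta_{(i,w)}(i,w,\delta)$ is the copy of $\eta_i\delta$ in $H(\Delta_{(i,ww_i^{-1})})$.

Condition (9) is obvious for $\nu=0$. For $\nu=(i,w)$ it holds because
$$ww_i^{-1}q_i(\zeta_i\delta)=ww_i^{-1}\sigma_iq_i(\delta)=w\,q_i(\delta).$$
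We obtain a seed $(\Delta,\eta)$ and a monotone surjection $p:\Delta\to\Omega$ with $p\zeta=p$. Let $L$ be the field of a tower over this seed.

For $u\in W$, define a permutation $\varphi_u$ of $\Delta$ by
$$\varphi_u(x):=ux\quad(x\in\Delta_0),\qquad\varphi_u(i,w,\delta):=(i,uw,\delta).$$
Then $p\varphi_u=u\,p$. Since $u$ preserves the order of $\Omega$ and the order of $W$ is left invariant, $\varphi_u$ preserves the order of $\Delta$. We also have $\eta\varphi_u=\hat\varphi_u\eta$. On $\Delta_0$, both sides send $x$ to $-1_{ux}$. And both sides send $(i,w,\delta)$ to the copy of $\eta_i\delta$ in $H(\Delta_{(i,uww_i^{-1})})$. So $\varphi_u$ is an automorphism of the seed.

Now fix $i$ and set $\eta^{(i)}:=\eta\varphi_{w_i}$. By Lemma 9, $L$ is also the field of a tower over $(\Delta,\eta^{(i)})$. We compute:
$$p\circ v_G\circ\eta^{(i)}=p\,\zeta\,\varphi_{w_i}=p\,\varphi_{w_i}=\sigma_i\,p .$$
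Thus $p$ is a surjective gauge of $(\Delta,\eta^{(i)})$ in $(\Omega,\sigma_i)$. By Lemma 8, we get an exponential $e_i$ such that $(L,e_i)$ is a model of $T_{\rm an}(\exp)$ with $\rho(L,e_i)\simeq\tau_i$.

Finally, $\eta^{(i)}(i,1,\delta)=\eta(i,w_i,\delta)$ is the copy of $\eta_i\delta$ in $H(\Delta_{(i,1)})$. So if we identify $\Delta_i$ with $\Delta_{(i,1)}$, then $\eta^{(i)}$ extends $\eta_i$ and $p$ extends $q_i$. Lemma 11 provides an elementary embedding $E_i$ of $(K_i,f_i)$ in $(L,e_i)$ with truncation closed image. For $a\in P_{K_i}$, the element $\pi(E_ia)=\sigma_iq_i(va)$ lies in the class $[va]$. This says that $E_i$ induces the inclusion $\rho(K_i,f_i)\subseteq\tau_i$. □

**Proof of Corollary 2:** The language has cardinality $2^{\aleph_0}\le\lambda$. So up to isomorphism there are at most $2^\lambda$ triples $(K,f,\tau)$ of the given kind. We index them by a subchain $I$ of $H(\lambda)$. Let $U$ be the chain (1) for $X_i=\tau_i^*$. Since $U\simeq\tau_i^*\times\mathbb Z\times U$, we can carry out the preceding construction with $\Omega=U$. It remains to bound $|L|$.

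Call a chain *short* if each weakly increasing or weakly decreasing sequence of length $\lambda^+$ in it is eventually constant. By the Erdős–Rado relation $(2^\lambda)^+\to(\lambda^+)^2_2$, a short chain has at most $2^\lambda$ elements. Shortness passes to subchains, to sums over a short index chain, and to countable unions of subchains. If $Y$ is short, then so is $Y^{\mathbb N}$: the coordinates become constant one after the other, and $\lambda^+$ has uncountable cofinality.

If $X$ is short, then so is $H(X)$. Otherwise, after a change of sign if necessary, there is a strictly increasing sequence $(g_\alpha)_{\alpha<\lambda^+}$ in $H(X)$. For fixed $\alpha$, the values $v_G(g_\beta-g_\alpha)$, $\beta>\alpha$, decrease weakly, so they have an eventual value $x_\alpha$. The $x_\alpha$ increase weakly, so they have an eventual value $x$. Passing to a subsequence of length $\lambda^+$, we get $v_G(g_\beta-g_\alpha)=x$ for all $\alpha<\beta$. The coefficients at $x$ then form a strictly increasing $\lambda^+$-sequence of reals, which is impossible.

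These rules show successively that $I$, $\Omega$, $W$, $N$ and $\Delta$ are short; note that $\Delta$ is a sum of short chains indexed by $\Omega\times N$. Hence all $\Gamma_n$, $G_n$ and $L_n$ are short, and so is $L$. □

**Proof of Theorem 3:** Write $\rho=\rho(K,f)$. Suppose that one embedding $E$ serves for all $i$, and let $c=(\rho',\rho'')$ be a cut of $\rho$. Let $P(c)$ be the set of all elements of $P_L$ which lie above the images of the classes in $\rho'$ and below the images of the classes in $\rho''$. This set does not depend on $i$. For $a\in P_K$, the image of the $f$-class of $a$ is coinitial and cofinal in the $e_i$-class of $Ea$. Hence $P(c)$ is the union of the $e_i$-classes belonging to $\tau_i(c)$. So either all $\tau_i(c)$ are empty, or $P(c)$ is nonempty and collapses onto each of them.

For the converse, consider the cuts $c$ for which the $\tau_i(c)$ are nonempty. For each of them, Lemma 6 gives a chain $\Omega_c$ with shifts $\sigma_{c,i}$ such that $\Omega_c/\sigma_{c,i}\simeq\tau_i(c)^*$. Form $\Omega$ by inserting each $\Omega_c$ into $\rho^*\times\mathbb Z$ at the place determined by $c$. Let $\Omega'$ be the union of the $\Omega_c$. Let $\sigma$ be the map $(x,k)\mapsto(x,k+1)$ on $\rho^*\times\mathbb Z$ and the identity on $\Omega'$. Let $\psi_i$ be the identity on $\rho^*\times\mathbb Z$ and $\sigma_{c,i}$ on each $\Omega_c$. Then $\sigma\psi_i$ is a shift of $\Omega$ whose chain of classes is $\tau_i^*$.

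We use Lemma 12, with $s$ the identity, to interlace two seeds. The first is $\Delta_K$, with the gauge of Lemma 10. The second is $\Omega'$, with the map $x\mapsto-1_x$ and the inclusion as gauge. This gives a seed $(\Delta,\eta)$ with a gauge $p$ in $(\Omega,\sigma)$.

Let $\varphi_i$ be the identity on $\Delta_K$ and $\psi_i$ on $\Omega'$. Then $p\varphi_i=\psi_ip$, and $\varphi_i$ is an automorphism of the seed. So $p$ is a gauge of $(\Delta,\eta\varphi_i)$ in $(\Omega,\sigma\psi_i)$, and its image meets every class. Each $\eta\varphi_i$ extends $\eta_K$. Lemmas 8, 9 and 11 now yield c), and the formula for $E$ does not involve $i$. □

## 5 Fields with only one exponential rank

Take $(K,f)$ and $\tau$ as in Theorem 4. We will mark the levels of the value group by distinct regular cardinals, a familiar device in the construction of rigid chains. The marks will be visible in the ordered additive group of the field, as the lengths of pseudo Cauchy sequences without a limit.

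• **The ambient field.**

Set $\Omega:=\tau^*\times\mathbb Z$. For $x\in\Omega$ and $k\in\mathbb Z$, let $x+k$ be the result of adding $k$ to the second coordinate. We use the shift $\sigma x:=x+2$, whose classes are the copies of $\mathbb Z$. Choose pairwise distinct regular cardinals $\kappa_x>|K|$ $(x\in\Omega)$, and an ordinal $\mu$ above all of them.

By Lemma 12, with $s$ the identity, we interlace two seeds with gauges in $(\Omega,\sigma)$:

1) $\Delta_K$, with the gauge $g\mapsto([g],2k(g))$,
2) $\Omega\times\mu$, with the map $(x,\alpha)\mapsto-1_{(x+2,\alpha)}$ and the gauge $(x,\alpha)\mapsto x$.

Let $G$, $L$, $h$, $p$, $\pi$, $\ell$, $e$ and $E$ belong to the resulting seed, as in Section 3. By Lemmas 8 and 11, $(L,e)$ realizes $\tau$ over $(K,f)$. For $0\ne g\in G$ we abbreviate $p(v_Gg)$ by $p(g)$. Every $x\in\Omega$ determines two convex subgroups of $G$:
$$C_x:=\{g\mid p(g)>x\}\cup\{0\}\ \subseteq\ C^x:=\{g\mid p(g)\ge x\}\cup\{0\}.$$

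• **Construction of the subfield $M$.**

We restrict supports in the manner of Rayner [RA]. A well ordered set $S\subseteq G$ will be called **thin** if for every $x\in\Omega$ and every coset $D$ of $C^x$, the set $S\cap D$ meets fewer than $\kappa_x$ cosets of $C_x$. Every well ordered set of cardinality at most $|K|$ is thin.

**Lemma 13** *For every subgroup $B$ of $G$, the series with thin support form an analytic subfield of $\mathbb R((B))$.*

Proof: Subsets of thin sets are thin. Since the $\kappa_x$ are regular and uncountable, a countable union of thin sets is thin provided that it is well ordered.

Let $S,S'$ be thin. Then $S+S'$ is well ordered. The images of $S$ and $S'$ in $G/C^x$ are well ordered too. So a coset $D$ of $C^x$ has only finitely many representations $D=D_1+D_2$ by cosets meeting $S$ and $S'$, respectively (see [N]). The set $(S+S')\cap D$ is the union of the corresponding sets $(S\cap D_1)+(S'\cap D_2)$. Each of these meets fewer than $\kappa_x$ cosets of $C_x$. Thus $S+S'$ is thin.

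If $S\subseteq G^{>0}$ is thin, then the monoid generated by $S$ is well ordered by Neumann's Lemma [N]. Being a countable union of thin sets, it is thin. So our set of series is closed under truncation, the ring operations, and substitution of infinitesimals into formal power series. It contains $\mathbb R$ and the monomials, and by the geometric series it is a field. □

Let $B_0\subseteq G_0$ be the $\mathbb Q$-span of $j(vK)$ and all $1_{(x,\alpha)}$, $(x,\alpha)\in\Omega\times\mu$. We define recursively
$$M_n:=\{a\in\mathbb R((B_n))\mid\operatorname{supp}a\text{ is thin}\},\qquad B_{n+1}:=h^{-1}(\mathbf A(M_n)).$$
By induction, $B_n$ is a divisible subgroup of $G_n$, and $M_n\subseteq L_n$. We have $E(K)\subseteq M_0$. By (8), $h(j(vK))\subseteq E(K)$, and by (6), $h(1_{(x,\alpha)})=t^{-1_{(x+2,\alpha)}}\in M_0$. Hence $B_0\subseteq B_1$, and it follows by induction that both sequences ascend.

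Set $B:=\bigcup_nB_n$ and $M:=\bigcup_nM_n$. Then $M$ is an analytic subfield of $\mathbb R((B))$, and $h(B)=\mathbf A(M)$. By (A), $e$ restricts to an exponential of $M$, and $(M,e)$ is a model of $T_{\rm an}(\exp)$ containing $E(K)$. Since $\pi(t^{-1_{(x,0)}})=x$, every $e$-class of $P_L$ meets $M$. Therefore, $(M,e)$ realizes $\tau$ over $(K,f)$.

• **Pseudo Cauchy sequences in $M$.**

Following [KA], we call $(a_\alpha)_{\alpha<\kappa}$ a **pseudo Cauchy sequence with values** $g_\alpha$ if the $g_\alpha$ increase strictly and $v(a_\beta-a_\alpha)=g_\alpha$ whenever $\alpha<\beta$. A **limit** of it is an element $a$ with $v(a-a_\alpha)\ge g_\alpha$ for all $\alpha$. For $g\in B^{<0}$, let $\Lambda(g)$ be the set of all uncountable regular cardinals $\kappa$ such that some pseudo Cauchy sequence of length $\kappa$ in $M$, with all values in the interval $(g,0)$, has no limit in $M$.

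**Lemma 14** *For every $g\in B^{<0}$,*
$$\{\kappa_x\mid x>p(g)\}\ \subseteq\ \Lambda(g)\ \subseteq\ \{\kappa_x\mid x\ge p(g)\}.$$

Proof: Let $x>p(g)$, and set $g_\alpha:=-1_{(x,\alpha)}$ for $\alpha<\kappa_x$. These elements increase strictly, lie in $(g,0)$, and satisfy $p(g_\beta-g_\alpha)=x$ for $\alpha\ne\beta$. For $y<x$, they all lie in $C_y$. For $y>x$, they lie in distinct cosets of $C^y$. Finally, they lie in $C^x$, and in distinct cosets of $C_x$. So a set of such elements is thin if and only if its cardinality is less than $\kappa_x$.

Hence the series $a_\alpha:=\sum_{\beta<\alpha}t^{g_\beta}$ lie in $M_0$. They form a pseudo Cauchy sequence with values $g_\alpha$. The support of any limit contains all $g_\alpha$, so it is not thin. This proves that $\kappa_x\in\Lambda(g)$.

Now suppose that $(a_\alpha)_{\alpha<\kappa}$, with values $g_\alpha$, witnesses that $\kappa\in\Lambda(g)$. Let $a$ be the series which agrees with $a_\alpha$ at all exponents $<g_\alpha$, for every $\alpha$, and has no further terms. It is a limit of the sequence, so $a\notin M$. As $\kappa$ is regular and uncountable, cofinally many $a_\alpha$ lie in one $M_n$. Thus $S:=\operatorname{supp}a\subseteq B_n$, and so $S$ is not thin. Consequently, there are $x\in\Omega$ and a subset $S'\subseteq S$ of order type $\kappa_x$ whose elements are pairwise congruent modulo $C^x$ and pairwise incongruent modulo $C_x$.

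The set $S'$ is not thin, whereas each $S^{<g_\alpha}\subseteq\operatorname{supp}a_\alpha$ is. So no $g_\alpha$ lies above all of $S'$. On the other hand, each element of $S'$ lies below some $g_\alpha$. Comparing cofinalities, we get $\kappa=\kappa_x$. Moreover, $S'$ contains elements $b<b'$ of $(g,0)$. From $0<b'-b<|g|$ we obtain $x=p(b'-b)\ge p(g)$. □

**Proof of Theorem 4:** Let $e'$ be any exponential on $M$, with inverse $\ell'$. Then $\Phi:=\ell'\circ e$ is an automorphism of $(M,+,<)$ with $\Phi(R_v)=R_v$. It permutes the archimedean classes, so it induces an automorphism $\theta$ of the chain $B$, with $\theta(va)=v\Phi(a)$ and $\theta(0)=0$. Both $\Phi$ and $\Phi^{-1}$ preserve pseudo Cauchy sequences and their limits. Therefore,
$$\Lambda(\theta g)=\Lambda(g)\qquad\text{for all }g\in B^{<0}.$$
By the first inclusion of Lemma 14, $\kappa_{p(g)+1}\in\Lambda(\theta g)$. Since the $\kappa_x$ are distinct, the second inclusion gives $p(g)+1\ge p(\theta g)$. By symmetry, $p(\theta g)+1\ge p(g)$.

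For $a\in P_M$, we apply these inequalities to $g=v\ell a$. Since $\ell'a=\Phi(\ell a)$, and $\pi(\ell a)=\pi(a)+2$ by (7), we obtain
$$\pi(a)+1\ \le\ \pi(\ell'a)\ \le\ \pi(a)+3. \tag{10}$$
The first inequality implies that $v\ell'a>va$. Hence $n\ell'a<a$, that is, $a^n<e'(a)$, for all $n$. So $e'$ is strong.

Each $e$-class of $P_M$ is the preimage under $\pi$ of a copy of $\mathbb Z$. By (10), $a$ and $\ell'a$ lie in the same $e$-class. As these classes are convex, $a\sim_{e'}a'$ implies $a\sim_ea'$. Conversely, let $a\sim_ea'$. For large $n$, (10) gives $\pi(\ell'^{\,n}a)>\pi(a')$ and $\pi(\ell'^{\,n}a')>\pi(a)$. Thus $\ell'^{\,n}a<a'$ and $\ell'^{\,n}a'<a$, that is, $a\sim_{e'}a'$. □
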